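\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,enumerate}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\H{{\mathcal H}}
\def\K{{\mathcal K}}
\def\N{{\mathcal N}}
\def\V{{\mathcal V}}
\def\<{\langle}
\def\>{\rangle}
\def\Om{\Omega}
\def\cc{{\mathrm c}}
\def\As{\A_{\mathrm s}}
\def\Aout{\A^{\mathrm{out}}}
\def\Hout{\H^{\mathrm{out}}}
\def\cyl{\widetilde M}
\def\bn{{\mathbf n}}
\def\bp{{\mathbf p}}
\def\bP{{\mathbf P}}
\DeclareMathOperator*{\Lim}{Lim}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof that massless particles\\ in a conformal net are free and decouple}
\author{Claude}
\date{Autonomous unpublished manuscript}

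\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Tanimoto's theorem that the massless particles of a four-dimensional conformal Haag-Kastler net are generated by a free field subnet. No result of scattering theory is assumed. We also prove that this subnet splits off as a tensor factor, for all helicities and multiplicities.
\end{abstract}

\section{Introduction}
In four spacetime dimensions, scale invariance leaves massless particles no room to interact. Buchholz and Fredenhagen showed that their S-matrix is trivial \cite{BF77}, and there are freeness theorems for pointlike fields \cite{Baumann82,Weinberg12}. Tanimoto \cite{Tanimoto14} treated conformal Haag-Kastler nets, assuming neither pointlike fields nor asymptotic completeness. He proved that the outgoing massless fields generate a free subnet of the given net, and that this subnet is a tensor factor if the particles are scalar and of finite multiplicity. We reprove both statements (Theorems \ref{th:free} and \ref{th:decoupling}), the second without any restriction on the particles.

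The proof in \cite{Tanimoto14} starts from Buchholz's collision theory \cite{Buchholz77}. It extends that theory to all smooth local operators and establishes conformal covariance of the asymptotic fields. If the net is globally conformal, timelike duality then finishes the argument. In general it does not, and the collision theory is reworked for asymptotic fields with a prescribed direction. Decoupling is deduced from the split property of the free scalar field and the absence of DHR sectors.

We replace these steps by three observations.
\begin{itemize}
\item Timelike duality holds in every conformal net up to a central element $Z$ of the conformal group: $\A(V_+)'=\A(ZV_-)$. An asymptotic field commutes with $\A(V_+)$, so it is already a local operator, in a region shifted by $Z$. Huygens' principle removes the shift.
\item Positivity of energy and one commutator estimate bound the approximants of an asymptotic field by the Hamiltonian. This gives self-adjointness for every smooth local operator, and only a weak limit on the vacuum is needed.
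\item The fields are periodic in conformal time and have no zero mode. A vector near the bottom of the conformal energy spectrum is then a Fock vacuum, which forces the tensor decomposition.
\end{itemize}

Several ingredients are borrowed. The approximants, and the idea of defining their limit through a commutant, are Buchholz's \cite{Buchholz77}. Uniform energy bounds were obtained by harmonic analysis in \cite{Buchholz90,Herdegen14}, for operators with suitably restricted energy transfer. Alazzawi and Dybalski \cite{AD17} simplified the collision theory by combining these bounds with Nelson's commutator theorem and a Pohlmeyer argument \cite{Pohlmeyer69}. We follow their outline, with a different proof of the bound. The geometry of $Z$ is standard (see e.g.\ \cite{BGL93}). Uniqueness of the ground state of a free field with a gap is classical \cite{Weinless69}. The final use of the Ge-Kadison theorem is as in \cite{CC01,Tanimoto14}. Decoupling for nonzero helicity was anticipated in \cite[Section 5]{Tanimoto14}, and the split property for these fields has since been proved \cite{LMPR19}. We do not need it.

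Section \ref{preliminaries} states the results we quote. In Section \ref{fields} we construct the fields and localize them. Section \ref{free} shows that they are free, and Section \ref{decoupling} that they decouple. Section \ref{open} lists some open problems.

\section{Preliminaries}\label{preliminaries}
\subsection{Conformal field theory}
\subsubsection{The conformal group and the cylinder}
The Minkowski space $M$ is conformally embedded in the cylinder $\cyl=\RR\times S^3$ as the set of $(\tau,\sigma)$ with $|\tau|+d(\sigma,\sigma_0)<\pi$, where $d$ is the distance on $S^3$. The universal covering $G$ of the conformal group acts on $\cyl$. A {\bf diamond} is the image of a double cone under an element of $G$, and $G$ is transitive on diamonds. For $0<r<\pi$, the set
\[
 D(\tau,\sigma;r)=\{(\tau',\sigma'):|\tau'-\tau|+d(\sigma',\sigma)<r\}
\]
is a diamond, with causal complement $D(\tau,\sigma;r)^\cc=D(\tau,-\sigma;\pi-r)$. The future and past lightcones are $V_\pm=D(\pm\frac\pi2,\sigma_0;\frac\pi2)$.

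Let $Z\in G$ be the product of the $\tau$-translation by $\pi$ and a lift of $\sigma\mapsto-\sigma$ to $\mathrm{Spin}(4)$. It is central, $Z^2$ is the $\tau$-translation by $2\pi$, and
\begin{equation}\label{eq:Z}
 V_+^\cc=ZV_-.
\end{equation}

We write $O_0\Subset O$ if the closure of $O_0$ in $\cyl$ lies in $O$. For double cones $O_\pm\Subset V_\pm$,
\begin{equation}\label{eq:geometry}
 \overline{O_-}+(t,t\bn)\ \text{ is spacelike to }\ \overline{O_+}\quad\text{for all large $t$ and all }\bn\in S^2.
\end{equation}
Indeed, $b\in\overline{O_+}-\overline{O_-}$ ranges over a compact subset of $V_+$, and $((t,t\bn)-b)^2=b^2-2t(b_0-\bn\cdot\mathbf b)$.

\subsubsection{Conformal nets}
A {\bf conformal net} $(\A,U,\Om)$ is understood as in \cite{Tanimoto14}. It is an isotonous and local net of von Neumann algebras on the double cones of $M$, acting on a Hilbert space $\H$. It is locally covariant under a positive-energy local representation $U$ of the conformal group. The invariant unit vector $\Om$ is unique up to a phase, and is cyclic and separating for each local algebra. A {\bf subnet} is an isotonous, $U$-covariant family of subalgebras.

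\begin{theorem}[Brunetti-Guido-Longo \cite{BGL93}]
$U$ lifts to $G$, and $\A$ extends to a $G$-covariant net on the diamonds of $\cyl$ with $\A(O)'=\A(O^\cc)$. The modular group of $(\A(V_+),\Om)$ is given by the dilations.
\end{theorem}

We write $U(a)=e^{iP\cdot a}$ for translations, $P=(H,\bP)$ and $N=H+1$. For an operator $x$ we put $x(a)=\Ad U(a)(x)$ and $\dot x=i[H,x]$. The generator $L$ of the $\tau$-translations is positive, being the mean of $H$ and a conjugate of $H$. The Fr\'echet space $\D$ of smooth vectors of $U$ is a core for $H$. For an operator $b$ on $\D$, we denote by $b^\dagger$ the restriction of its adjoint to $\D$. Inner products are linear in the second variable.

Let $\As(O)$ be the $*$-algebra of all $x$ which lie in $\A(O_0)$ for some diamond $O_0\Subset O$ and for which $g\mapsto\Ad U(g)(x)$ is smooth in norm. Its elements preserve $\D$. It is strongly dense in $\A(O)$, as one sees by shrinking $O$ slightly with a conformal map and then smearing over $G$.

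\subsubsection{The massless representations}
Let $P_1$ be the spectral projection of $P$ for $\{p\ne0:p^2=0\}$. Put $\H_1=P_1\H$ and $U_1=U|_{\H_1}$. Mack's classification of the irreducible positive-energy representations of $G$ \cite{Mack77} gives the following.
\begin{enumerate}[(M1)]
\item $P_1$ commutes with $U$, and $U_1$ is a direct sum of irreducible representations of finite helicity.
\item The spectral subspace of $P$ for $\{\bp=0\}$ is $\CC\Om$.
\item For helicity $h$, the spectrum of $L$ is $\{|h|+1,|h|+2,\dots\}$. Nonzero rotation-invariant vectors occur only for $h=0$. In that case $U(Z)=-1$, since the eigenspace $L=k+1$ consists of the spherical harmonics of degree $k$ on $S^3$.
\end{enumerate}
By the spin-statistics theorem \cite{GL95}, the rotation by $2\pi$ acts trivially in a local net with geometric modular groups. Hence all helicities are integers and $U(Z)^2=e^{2\pi iL}=1$ on $\H_1$. This fact and (M3) are needed only for decoupling.

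\subsubsection{The free field net}
Let $S(O)$ be the closure of $\{x\Om:x=x^*\in\A(O)\}$. By modular theory and duality, its symplectic complement is $S(O)'=S(O^\cc)$. Put
\[
 K_0(O)=\{P_1x\Om:x=x^*\in\As(O)\},\qquad K(O)=\overline{K_0(O)}=\overline{P_1S(O)}.
\]
These real subspaces are total in $\H_1$. On the symmetric Fock space $\Gamma(\H_1)$, with vacuum $\Om_F$, let $\phi_F(\xi)$ be the self-adjoint closure of $a^*(\xi)+a(\xi)$. The {\bf free field net} of the massless particles is
\[
 \F(O)=\{e^{i\phi_F(\xi)}:\xi\in K(O)\}'',
\]
with the second quantized representation $\Gamma(U_1)$. We will see after Theorem \ref{th:free} that $K(O)$ is the usual one-particle subspace given by modular localization.

\subsection{Unbounded operators}
For $\xi\in S(O)$, let $T_O(\xi)$ be the closure of the map $y\Om\mapsto y\xi$, $y\in\A(O)'$ (cf.\ \cite{BBS01}). Approximating $\xi$ by vectors $x\Om$ with $x=x^*\in\A(O)$ shows that this map is symmetric. Its graph is invariant under $\A(O)'$, so $T_O(\xi)$ is affiliated with $\A(O)$. By definition,
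\begin{equation}\label{eq:T}
 \Ad U(g)(T_O(\xi))=T_{gO}(U(g)\xi),\qquad T_{\hat O}(\xi)\subset T_O(\xi)\ \text{ if }O\subset\hat O.
\end{equation}
If $A$ is any self-adjoint operator affiliated with $\A(O)$ whose domain contains $\D$, then
\begin{equation}\label{eq:unique}
 \<y\Om,A\psi\>=\<yA\Om,\psi\>,\qquad y\in\A(O)',\ \psi\in\D.
\end{equation}
Thus $A|_\D$ is determined by $A\Om$, and depends on it real-linearly.

\begin{lemma}\label{lm:core}
Each of the spaces $\E_\pm=\As(V_\pm)\Om$ is a core for every power of $N$.
\end{lemma}
\begin{proof}
$\E_\pm$ is dense, and invariant under $N$ and under $e^{itH}$ for $\pm t\ge0$. Let $\psi\perp N^k\E_\pm$ and $\eta\in\E_\pm$. Then $\<\psi,e^{itH}N^k\eta\>$ vanishes on a half-line, hence for all $t$ because $H\ge0$. So $f(H)\psi\perp\E_\pm$ for all $f\in C_c^\infty(\RR)$, and $\psi=0$.
\end{proof}

\begin{theorem}[Commutator theorem {\cite[Theorem X.36$'$]{RSII}}]\label{th:nelson}
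Let $N\ge1$ be self-adjoint, and let $\E$ be an $N$-invariant core for $N^2$. Let $T$ be a symmetric operator on $\E$ such that, for $\psi,\psi'\in\E$, both
\[
 |\<\psi',T\psi\>|\quad\text{and}\quad|\<N\psi',T\psi\>-\<\psi',TN\psi\>|
\]
are at most $c\|N^{1/2}\psi'\|\,\|N^{1/2}\psi\|$. Then $\overline T$ is self-adjoint, every core for $N$ is a core for $\overline T$, and $\|\overline T\psi\|\le c'\|N\psi\|$ on the domain of $N$.
\end{theorem}
The constant $c'$ can be taken to depend only on $c$, since otherwise a direct sum would violate the theorem.

\section{Asymptotic fields are local}\label{fields}
\subsection{An energy bound}
Let $O$ be a double cone contained in $\{|a_0|+|\mathbf a|<r\}$, and let $x=x^*\in\As(O)$. Following \cite{Buchholz77}, we set
\[
 \Phi^t(x)=-2t\int_{S^2}d\omega(\bn)\,\dot x(t,t\bn),\qquad t>0,
\]
where $d\omega$ is the invariant probability measure.

\begin{lemma}\label{lm:bound}
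For all $t>0$ we have $\pm\Phi^t(x)\le H+4r^2\|x\|\,\|\dot x\|$ on the domain of $H$.
\end{lemma}
\begin{proof}
Put $X=t\int d\omega(\bn)\,x(t,t\bn)$, so that $\Phi^t(x)=-2\dot X$. The operators $x(t,t\bn)$ and $\dot x(t,t\bn')$ commute unless $|\bn-\bn'|<2r/t$. For fixed $\bn$, these $\bn'$ form a set of measure at most $r^2/t^2$. Hence
\[
 \|[X,\dot X]\|\le2r^2\|x\|\,\|\dot x\|.
\]
Since $\|e^{-iuX}\dot Xe^{iuX}-\dot X\|\le|u|\,\|[X,\dot X]\|$, we get
\[
 0\le e^{-isX}He^{isX}=H+\int_0^sdu\,e^{-iuX}\dot Xe^{iuX}\le H+s\dot X+\tfrac{s^2}2\|[X,\dot X]\|.
\]
Take $s=\pm2$.
\end{proof}

\begin{proposition}\label{pr:sa}
Let $O\Subset V_-$ be a double cone, $x=x^*\in\As(O)$ and $\xi=P_1x\Om$. Then $\xi\in S(ZV_-)$, and $T=T_{ZV_-}(\xi)$ is self-adjoint. Every core for $H$ is a core for $T$, and
\begin{equation}\label{eq:Hbound}
 \|T\psi\|\le c_O\,(\|x\|+\|\dot x\|+\|\ddot x\|)\,\|N\psi\|,
\end{equation}
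where $c_O$ depends only on $O$.
\end{proposition}
\begin{proof}
Write $\Lim_tf(t)=\lim_{R\to\infty}\frac1R\int_0^Rf(t)\,dt$. Suppose that $\psi$ has compact $P$-spectrum disjoint from $\{\bp=0\}$. From $\int d\omega(\bn)\,e^{-it\bn\cdot\bp}=\sin(t|\bp|)/(t|\bp|)$ we obtain
\[
 \<\psi,\Phi^t(x)\Om\>=\Big\<\tfrac H{|\bP|}\psi,\big(e^{it(H-|\bP|)}-e^{it(H+|\bP|)}\big)x\Om\Big\>.
\]
By the mean ergodic theorem, $\Lim_t\<\psi,\Phi^t(x)\Om\>=\<\psi,\xi\>$. For $\psi=\Om$ both sides vanish. By (M2), the vectors considered so far span a core for $N^{1/2}$. By Lemma \ref{lm:bound}, $|\<\psi,\Phi^t(x)\Om\>|\le c\|N^{1/2}\psi\|$ uniformly in $t$. So the limit relation holds for all $\psi\in\D$.

Let $y,z\in\As(V_+)$. By \eqref{eq:geometry}, $\Phi^t(x)$ commutes with $y$ for large $t$. Therefore
\begin{equation}\label{eq:limit}
 \Lim_t\<z\Om,\Phi^t(x)y\Om\>=\Lim_t\<y^*z\Om,\Phi^t(x)\Om\>=\<z\Om,y\xi\>.
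\end{equation}
For $z=1$ and $y=y^*$ this number is real. Hence $\xi\in S(V_+)'=S(ZV_-)$ by \eqref{eq:Z}. As $\A(ZV_-)'=\A(V_+)$, the right-hand side of \eqref{eq:limit} is $\<z\Om,Ty\Om\>$.

We may normalize $\|x\|+\|\dot x\|+\|\ddot x\|\le1$. Lemma \ref{lm:bound} and \eqref{eq:limit} then give $\pm T\le(1+4r^2)N$ on $\E_+$. The same holds for the operator $T_1=T_{ZV_-}(iH\xi)$ which belongs to $\dot x$. Moreover,
\[
 \<Nz\Om,Ty\Om\>-\<z\Om,TNy\Om\>=\<z\Om,(Hy-[H,y])\xi\>=-i\<z\Om,T_1y\Om\>.
\]
By Lemma \ref{lm:core}, Theorem \ref{th:nelson} applies to $T|_{\E_+}$. The closure of this restriction is self-adjoint, so it coincides with its symmetric extension $T$.
\end{proof}

Every diamond is a conformal image of $V_-$, and $U$ commutes with $P_1$ and $U(Z)$. Hence for every diamond $O$ and every $\xi\in K_0(O)$, the operator
\[
 \phi_O(\xi):=T_{ZO}(\xi)
\]
is defined, is self-adjoint, and has $\D$ as a core. We call it a {\bf field of} $O$. A self-adjoint operator has no proper symmetric extension, so \eqref{eq:T} becomes
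\begin{equation}\label{eq:cov}
 \Ad U(g)(\phi_O(\xi))=\phi_{gO}(U(g)\xi),\qquad\phi_{\hat O}(\xi)=\phi_O(\xi)\ \text{ if }O\subset\hat O.
\end{equation}
Any two double cones lie in a third, so we may omit the subscript for double cones and for $V_\pm$. By translation covariance, every core for $H$ is a core for such a field $\phi(\xi)$.

For $x=x^*\in\As(V_-)$, the field $\phi(P_1x\Om)$ is the closure of $y\Om\mapsto yP_1x\Om$ on $\E_+$. This is the prescription which defines the outgoing field $\Phi^{\mathrm{out}}(x)$ in \cite{Buchholz77,Tanimoto14}.

\subsection{Huygens' principle}
\begin{lemma}\label{lm:smooth}
Each field maps $\D$ continuously into itself, and $[X,\phi_O(\xi)]=\phi_O(X\xi)$ on $\D$ for every skew-symmetric generator $X$ of $U$. In particular, for $\psi\in\D$, the function $a\mapsto\phi(U(a)\xi)\psi$ is a smooth solution of the wave equation on $M$.
\end{lemma}
\begin{proof}
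By covariance we may take $O=V_-$. Let $\xi=P_1x\Om$ and $\psi\in\D$. For $g$ near the unit, $\Ad U(g)(x)$ stays in $\As(O_0)$ for a fixed $O_0\Subset V_-$, and
\[
 U(g)\phi(\xi)\psi=\phi\big(P_1\Ad U(g)(x)\Om\big)U(g)\psi.
\]
By \eqref{eq:Hbound}, the right-hand side is a bounded real-bilinear map applied to two smooth functions of $g$. So $\phi(\xi)\psi\in\D$, and differentiation gives the commutator. Continuity follows from the closed graph theorem. The wave equation follows from $P^2\xi=0$.
\end{proof}

\begin{proposition}\label{pr:local}
Every field of $O$ is affiliated with each of $\A(O)$, $\A(ZO)$ and $\A(Z^2O)$.
\end{proposition}
\begin{proof}
For $\A(ZO)$ this holds by construction. By \eqref{eq:Z}, $\A(ZV_-)'=\A(V_+)$ and $\A(ZV_+)'=\A(Z^2V_-)$. By covariance it is therefore enough to show that a field $\phi(\xi)$ of $V_\pm$ commutes with $\A(ZV_\mp)$.

Let $y\in\As(ZV_\mp)$. Choose double cones $O_\pm\Subset V_\pm$ and $O_\mp\Subset V_\mp$ with $\xi\in K_0(O_\pm)$ and $y\in\A(ZO_\mp)$. The smooth function
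\[
 u(a)=\phi(U(a)\xi)\,y\Om-y\,U(a)\xi
\]
solves the wave equation. It vanishes whenever $O_\pm+a$ is spacelike to $O_\mp$, because $\phi(U(a)\xi)$ is affiliated with $\A(Z(O_\pm+a))$. By \eqref{eq:geometry}, $u$ thus vanishes in a neighborhood of the sphere $\{\mp(t,t\bn):\bn\in S^2\}$ for large $t$. Kirchhoff's formula expresses $u(0)$ through $u$ and its first derivatives on this sphere. So $u(0)=0$, that is, $\phi(\xi)y\Om=y\xi$.

The vectors $y\Om$ form the space $U(Z)\E_\mp$, which is a core for $H$ and hence for $\phi(\xi)$. So the graph of $\phi(\xi)$ is the closure of $\{(y\Om,y\xi)\}$. It is invariant under $\As(ZV_\mp)$, hence under $\A(ZV_\mp)$.
\end{proof}

\section{The free subnet}\label{free}
The first lemma is a variant of the Jost-Schroer-Pohlmeyer argument \cite{Pohlmeyer69}.

\begin{lemma}\label{lm:ccr}
For $\xi,\eta\in K_0(O)$ we have $[\phi_O(\xi),\phi_O(\eta)]=\<\xi,\eta\>-\<\eta,\xi\>$ on $\D$.
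\end{lemma}
\begin{proof}
We may assume that $O$ is a double cone. Let $0\ne k\in\overline{V_+}$. There is $\bp\in\RR^3$ such that $(k-p)^2\ne0$ for both null vectors $p=(\pm|\bp|,\bp)$: take $\bp=0$ if $k^2>0$, and $\bp\ne0$ orthogonal to $\mathbf k$ if $k^2=0$. By continuity, this remains true when $k$ varies in a compact neighborhood $\Sigma$ and $\bp$ varies in an open ball $B$.

Let $\psi$ have $P$-spectrum in $\Sigma$, and consider
\[
 F(a,b)=\<\psi,[\phi(U(a)\xi),\phi(U(b)\eta)]\Om\>.
\]
This function is continuous, and bounded by \eqref{eq:Hbound}. It solves the wave equation in $a$ and in $b$. Translating $a$ and $b$ together amounts to translating $\psi$. So its Fourier transform is supported in
\[
 \{(p,q):p^2=q^2=0,\ p+q\in\Sigma\},
\]
which contains no point with $\bp\in B$. Hence the Fourier transform of $\mathbf a\mapsto F((0,\mathbf a),0)$ vanishes on an open set. It is also entire, because this function has compact support by locality. Thus $F(0,0)=0$.

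By (M2), the vectors $\psi$ obtained as $k$ varies are total in $\Om^\perp$. Therefore
\[
 C=[\phi(\xi),\phi(\eta)]-\<\xi,\eta\>+\<\eta,\xi\>
\]
annihilates $\Om$. It commutes with $\As(O^\cc)$, so it vanishes on the dense subspace $\As(O^\cc)\Om$. Being skew-symmetric on $\D$, it vanishes on $\D$.
\end{proof}

Next we recall how scalar commutators and positive frequencies lead to Wick's rule. We state this in a form which also serves for decoupling.

\begin{lemma}\label{lm:wick}
Let $E$ be $H$ or $L$. Let $\V$ be a set of fields, invariant under $A\mapsto A(t)=e^{itE}Ae^{-itE}$, whose commutators on $\D$ are scalars and for which $\{A\Om:A\in\V\}$ is total in $\H_1$. Let $Q$ be a projection commuting with all $A\in\V$, and let $\Psi\in Q\D$ be a unit vector. Assume that, for each $A\in\V$ and each product $b$ of elements of $\V$, the function $t\mapsto\<\Psi,bA(t)\Psi\>$ has the form $\int_{(0,\infty)}e^{it\lambda}d\mu(\lambda)$ with a finite complex measure $\mu$.

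Then there is an isometry $J:\Gamma(\H_1)\to\H$ such that $J\Om_F=\Psi$ and $e^{iA}J=Je^{i\phi_F(A\Om)}$ for all $A\in\V$.
\end{lemma}
\begin{proof}
The fields preserve $Q\D$ and have the same commutators there. Write $\rho(b)=\<\Psi,b\Psi\>$. Let $b=A_1\cdots A_n$, and let $b_j$ be this product with $A_j$ omitted. With $\xi=A\Om$ and $\xi_j=A_j\Om$,
\[
 \rho(bA(t))-\rho(A(t)b)=\sum_j\big(\<\xi_j,e^{itE}\xi\>-\<e^{itE}\xi,\xi_j\>\big)\rho(b_j).
\]
The function $\rho(A(t)b)=\overline{\rho(b^\dagger A(t))}$ has only negative frequencies, and $E$ is positive and injective on $\H_1$. Comparing the positive-frequency parts at $t=0$ gives
\[
 \rho(bA)=\sum_j\<\xi_j,\xi\>\rho(b_j).
\]
The Fock vacuum satisfies the same recursion. So
\[
 J:\phi_F(\xi_1)\cdots\phi_F(\xi_n)\Om_F\mapsto A_1\cdots A_n\Psi
\]
extends to an isometry on $\Gamma(\H_1)$. The vectors on the left are entire analytic for $\phi_F(\xi)$, hence their images are entire analytic for $A$. Summing the exponential series gives the intertwining relation.
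\end{proof}

We now define
\[
 \Aout(O)=\{e^{i\phi_O(\xi)}:\xi\in K_0(O)\}''.
\]

\begin{theorem}\label{th:free}
Let $(\A,U,\Om)$ be a conformal net. Then $\Aout$ is a subnet of $\A$. The subspace $\Hout=\overline{\Aout(O)\Om}$ contains the whole massless subspace $\H_1$, and the restriction of $(\Aout,U,\Om)$ to $\Hout$ is unitarily equivalent to the free field net $(\F,\Gamma(U_1),\Om_F)$.
\end{theorem}
\begin{proof}
Isotony and covariance follow from \eqref{eq:cov}, and $\Aout(O)\subset\A(O)$ by Proposition \ref{pr:local}.

Apply Lemma \ref{lm:wick} to the set of all fields of double cones, with $E=H$, $Q=1$ and $\Psi=\Om$. Its hypotheses hold by Lemma \ref{lm:ccr} and because $\<\Om,bA(t)\Om\>=\<b^\dagger\Om,e^{itH}A\Om\>$. The resulting isometry $J$ is the identity on $\H_1$.

Fix a double cone $O$. For $g$ near the unit, \eqref{eq:cov} shows that $U(g)J$ and $J\Gamma(U_1(g))$ agree on the total set of vectors $\phi_F(\xi_1)\cdots\phi_F(\xi_n)\Om_F$ with $\xi_j\in K_0(O)$. So they agree for all $g\in G$. Consequently, for every diamond $O$,
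\begin{equation}\label{eq:weyl}
 e^{i\phi_O(\xi)}J=Je^{i\phi_F(\xi)},\qquad\xi\in K_0(O).
\end{equation}
The Weyl operators on Fock space are strongly continuous in $\xi$, so $J^*\Aout(O)J=\F(O)$. Finally, $\Om_F$ is cyclic for $\F(O)$ since $K(O)$ is total. Hence $\Hout$ is the range of $J$.
\end{proof}

Let us identify the subspaces $K(O)$. By Proposition \ref{pr:local}, $K_0(O)\subset S(O)$. So $P_1$ preserves every $S(O)$, and $K(O)=S(O)\cap\H_1$. Thus $P_1$ reduces the modular operator and the modular conjugation of $\A(O)$, and their restrictions are those of $K(O)$. In other words, $\F$ is the net obtained from the massless representation, with its PCT operator, by modular localization and second quantization \cite{HL82,BGL02}.

It also follows that $K(O)'=K(O^\cc)$, the symplectic complement being taken in $\H_1$. We have $K(O)\subset K(ZO)$ by construction. Applying this to $O^\cc$ and taking complements gives the reverse inclusion. With \eqref{eq:Z} we conclude that
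\begin{equation}\label{eq:timelike}
 K(V_+)'=K(V_-).
\end{equation}

\section{Decoupling of the free subnet}\label{decoupling}
From now on $A(t)=e^{itL}Ae^{-itL}$. Let $\N$ be the von Neumann algebra generated by all $e^{iA(t)}$, where $A$ is a field of $V_+$ and $t\in\RR$. We will show that $\N$ is a type I factor.

\begin{lemma}\label{lm:periodic}
If $A,B$ are fields of $V_+$, then $A(t+2\pi)=A(t)$, and $[A(t),B(s)]$ is a scalar on $\D$ for all $s,t$.
\end{lemma}
\begin{proof}
By Proposition \ref{pr:local}, both $A$ and $A(2\pi)=\Ad U(Z^2)(A)$ are affiliated with $\A(Z^2V_+)$. They agree on $\Om$, because $U(Z)^2=1$ on $\H_1$. By \eqref{eq:unique} they agree on their common core $\D$.

For the commutator we may now assume $|t-s|\le\pi$. Both $A$ and $B$ are fields of $D(\frac\pi2,\sigma_0;r)$ for some $r<\frac\pi2$. So $A(t)$ and $B(s)$ are fields of the single diamond $D(\frac{\pi+s+t}2,\sigma_0;r+\frac\pi2)$, and Lemma \ref{lm:ccr} applies.
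\end{proof}

In particular, a field $\phi(\xi)$ of $V_+$ is affiliated with $\A(Z^{-1}V_+)=\A(V_-)'$. It is therefore the closure of $y\Om\mapsto y\xi$ on $\E_-$, which is the incoming field. So $\A^{\mathrm{in}}=\Aout$, and we recover the triviality of the S-matrix.

If $A$ is a complex linear combination of fields of $V_+$, its Fourier modes
\[
 A_n=\frac1{2\pi}\int_0^{2\pi}dt\,e^{-int}A(t)
\]
are continuous operators on $\D$, and $A_n$ shifts the $L$-spectrum of a vector by $n$. Note also that $f(L)\D\subset\D$ for $f\in C_c^\infty(\RR)$, because the $\tau$-translations act periodically on the Lie algebra of $G$.

\begin{lemma}\label{lm:zero}
$A_0=0$ for every field $A=\phi(\xi)$ of $V_+$.
\end{lemma}
\begin{proof}
We first show that $A_0$ commutes with $U$. The complexified Lie algebra of $G$ is generated by the elements $X$ with $[L,X]=-X$ and their adjoints. For such an $X$, the operator $[X,A]$ is a linear combination of fields of $V_+$ by Lemma \ref{lm:smooth}. Put
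\[
 Y:=[X,A_0]=[X,A]_{-1},\qquad\text{so that}\quad Y^\dagger=-[X^\dagger,A_0].
\]
By (M3), $A_0\Om=0$, hence $Y\Om=Y^\dagger\Om=0$. The commutator $[Y,Y^\dagger]$ is a scalar by Lemma \ref{lm:periodic}, so it is zero. Thus $\|Y^\dagger\psi\|=\|Y\psi\|$ on $\D$, and
\[
 \|Y\psi\|^2\le\|\psi\|\,\|Y^\dagger Y\psi\|=\|\psi\|\,\|Y^2\psi\|.
\]
If $\psi\in\D$ has bounded $L$-spectrum, then $Y^k\psi=0$ for large $k$, since $L\ge0$. Repeated use of the inequality gives $Y\psi=0$, and so $Y^\dagger\psi=0$. Such $\psi$ are dense in $\H$, hence $Y=Y^\dagger=0$. Therefore $A_0$ commutes with all generators, and so with $U(G)$.

Now let $\xi'\in K_0(V_+)$ be the average of $\xi$ over the spatial rotations, and let $A'=\phi(\xi')$. By \eqref{eq:unique}, $A'$ is the rotation average of $A$ on $\D$. Rotations commute with $L$ and with $A_0$, so $A'_0=A_0$. By (M3), $U(Z)\xi'=-\xi'$. The operators $\Ad U(Z)(A')$ and $-A'$ are both affiliated with $\A(ZV_+)$ and agree on $\Om$, so they agree on $\D$ by \eqref{eq:unique}. Hence $A_0=\Ad U(Z)(A_0)=-A_0$.
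\end{proof}

\begin{lemma}\label{lm:faithful}
The restriction of $\N$ to its invariant subspace $\Hout$ is faithful.
\end{lemma}
\begin{proof}
The kernel of the restriction is $Q\N$ for a central projection $Q$ of $\N$, and $Q\Om=0$. The unitaries $e^{itL}$ normalize $\N$ and preserve $\Hout$, so they commute with $Q$.

Suppose that $Q\ne0$, and let $m$ be the minimum of the spectrum of $L$ on $Q\H$. Take $f\in C_c^\infty((m-1,m+1))$ with $f(m)\ne0$. Choose $\psi\in f(L)\D$ such that $\Psi=Q\psi$ is a unit vector. Let $A$ be a field of $V_+$. For $n<0$ the $L$-spectrum of $A_n\psi$ lies below $m$, so $QA_n\psi=0$. Also $A_0=0$. Hence, for any product $b$ of $\tau$-translates of fields of $V_+$,
\[
 \<\Psi,bA(t)\Psi\>=\sum_{n\ge1}e^{int}\<b^\dagger\psi,QA_n\psi\>.
\]
The series converges absolutely, because the left-hand side is smooth and periodic.

So Lemma \ref{lm:wick} applies to these translates, with $E=L$. Comparing its conclusion with \eqref{eq:weyl}, we find $\<\Psi,w\Psi\>=\<\Om,w\Om\>$ for every product $w$ of operators $e^{iA(t)}$. By linearity and weak continuity this holds for all $w\in\N$. For $w=Q$ it reads $1=0$, a contradiction.
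\end{proof}

Two more results are needed. By Araki \cite{Araki63}, the Weyl operators of a closed real subspace $K$ and those of $K'$ generate each other's commutants on Fock space, and these are factors if $K\cap K'=\{0\}$. By Ge and Kadison \cite[Theorem A]{GK96}, if $\mathcal R$ is a factor, every von Neumann algebra between $\mathcal R\otimes\CC1$ and $\mathcal R\otimes\B(\K)$ has the form $\mathcal R\otimes\C$.

\begin{theorem}\label{th:decoupling}
Let $(\A,U,\Om)$ be a conformal net. There is a decomposition $\H=\Gamma(\H_1)\otimes\K$, with $\Om=\Om_F\otimes\Om_\K$ and $U=\Gamma(U_1)\otimes U_\K$, such that for every diamond $O$
\[
 \Aout(O)=\F(O)\otimes\CC1,\qquad\A(O)=\F(O)\otimes\C(O).
\]
Here $\CC1\otimes\C(O)=\A(O)\cap\Aout(O)'$ is the coset net.
\end{theorem}
\begin{proof}
Identify $\Hout$ with $\Gamma(\H_1)$. A vector in $K(V_+)\cap K(V_+)'$ is fixed by the modular group of $\A(V_+)$, that is, by the dilations. Its spectral measure for $H$ is then a finite dilation-invariant measure on $(0,\infty)$, so the vector is zero. By \eqref{eq:timelike} and Araki's theorem, $\F(V_+)$ is a factor with commutant $\F(V_-)$.

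Since $V_-$ is a $\tau$-translate of $V_+$, the algebra $\N$ contains both $\Aout(V_\pm)$. By Lemma \ref{lm:faithful}, restriction is thus an isomorphism of $\N$ onto $\B(\Gamma(\H_1))$, and
\[
 \N=\Aout(V_+)\vee\Aout(V_-).
\]
Hence $\H=\Gamma(\H_1)\otimes\K$, where each $w\in\N$ acts as $w|_{\Hout}\otimes1$. The irreducible subspace $\Hout$ is $\Gamma(\H_1)\otimes\Om_\K$ for a unit vector $\Om_\K$.

The algebra $\N$ is normalized by the $\tau$-translations. By the last display it is also normalized by the dilations and the Lorentz group, which preserve $V_\pm$. These groups generate $G$: from $L$ and the dilations one obtains $H$ and the corresponding special conformal generator, and the Lorentz group then gives all the others. So $U$ normalizes $\N$. As it acts by $\Gamma(U_1)$ on $\Hout$, it has the form $\Gamma(U_1)\otimes U_\K$.

By Proposition \ref{pr:local} and \eqref{eq:Z}, $\Aout(V_-)\subset\A(ZV_-)=\A(V_+)'$. Therefore
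\[
 \F(V_+)\otimes\CC1\subset\A(V_+)\subset(\F(V_-)\otimes\CC1)'=\F(V_+)\otimes\B(\K).
\]
The Ge-Kadison theorem gives $\A(V_+)=\F(V_+)\otimes\C(V_+)$. Conjugation by $U$ carries this to every diamond. The formula for the coset net holds because $\F(O)$ is a factor.
\end{proof}

\section{Open problems}\label{open}
The bound in Lemma \ref{lm:bound} does not use conformal symmetry, but our localization of the fields rests on \eqref{eq:Z}. We do not know whether a net which is only covariant under Poincar\'e transformations and dilations contains its asymptotic fields.

Huygens' principle enters both in the construction of the fields and in Proposition \ref{pr:local}. Odd spacetime dimensions would therefore require another argument. We have also not treated graded-local nets with massless fermions, where Lemma \ref{lm:bound} would have to be replaced by an estimate on anticommutators.

\begin{thebibliography}{99}

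\bibitem{AD17}
S.~Alazzawi and W.~Dybalski.
Compton scattering in the Buchholz-Roberts framework of relativistic QED.
{\em Lett. Math. Phys.}, 107:81--106, 2017. arXiv:1509.03997.

\bibitem{Araki63}
H.~Araki.
A lattice of von Neumann algebras associated with the quantum theory of a free Bose field.
{\em J. Math. Phys.}, 4:1343--1362, 1963.

\bibitem{Baumann82}
K.~Baumann.
All massless, scalar fields with trivial $S$-matrix are Wick-polynomials.
{\em Comm. Math. Phys.}, 86:247--256, 1982.

\bibitem{BBS01}
H.-J.~Borchers, D.~Buchholz and B.~Schroer.
Polarization-free generators and the $S$-matrix.
{\em Comm. Math. Phys.}, 219:125--140, 2001.

\bibitem{BGL93}
R.~Brunetti, D.~Guido and R.~Longo.
Modular structure and duality in conformal quantum field theory.
{\em Comm. Math. Phys.}, 156:201--219, 1993.

\bibitem{BGL02}
R.~Brunetti, D.~Guido and R.~Longo.
Modular localization and Wigner particles.
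{\em Rev. Math. Phys.}, 14:759--785, 2002.

\bibitem{Buchholz77}
D.~Buchholz.
Collision theory for massless bosons.
{\em Comm. Math. Phys.}, 52:147--173, 1977.

\bibitem{Buchholz90}
D.~Buchholz.
Harmonic analysis of local operators.
{\em Comm. Math. Phys.}, 129:631--641, 1990.

\bibitem{BF77}
D.~Buchholz and K.~Fredenhagen.
Dilations and interaction.
{\em J. Math. Phys.}, 18:1107--1111, 1977.

\bibitem{CC01}
S.~Carpi and R.~Conti.
Classification of subsystems for local nets with trivial superselection structure.
{\em Comm. Math. Phys.}, 217:89--106, 2001.

\bibitem{GK96}
L.~Ge and R.~Kadison.
On tensor products for von Neumann algebras.
{\em Invent. Math.}, 123:453--466, 1996.

\bibitem{GL95}
D.~Guido and R.~Longo.
An algebraic spin and statistics theorem.
{\em Comm. Math. Phys.}, 172:517--533, 1995.

\bibitem{Herdegen14}
A.~Herdegen.
On energy-momentum transfer of quantum fields.
{\em Lett. Math. Phys.}, 104:1263--1280, 2014. arXiv:1405.5317.

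\bibitem{HL82}
P.~D.~Hislop and R.~Longo.
Modular structure of the local algebras associated with the free massless scalar field theory.
{\em Comm. Math. Phys.}, 84:71--85, 1982.

\bibitem{LMPR19}
R.~Longo, V.~Morinelli, F.~Preta and K.-H.~Rehren.
Split property for free massless finite helicity fields.
{\em Ann. Henri Poincar\'e}, 20:2555--2584, 2019. arXiv:1806.04967.

\bibitem{Mack77}
G.~Mack.
All unitary ray representations of the conformal group $\mathrm{SU}(2,2)$ with positive energy.
{\em Comm. Math. Phys.}, 55:1--28, 1977.

\bibitem{Pohlmeyer69}
K.~Pohlmeyer.
The Jost-Schroer theorem for zero-mass fields.
{\em Comm. Math. Phys.}, 12:204--211, 1969.

\bibitem{RSII}
M.~Reed and B.~Simon.
{\em Methods of modern mathematical physics. II. Fourier analysis, self-adjointness}.
Academic Press, New York, 1975.

\bibitem{Tanimoto14}
Y.~Tanimoto.
Massless Wigner particles in conformal field theory are free.
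{\em Forum Math. Sigma}, 2:e21, 2014. arXiv:1310.4744.

\bibitem{Weinberg12}
S.~Weinberg.
Minimal fields of canonical dimensionality are free.
{\em Phys. Rev. D}, 86:105015, 2012.

\bibitem{Weinless69}
M.~Weinless.
Existence and uniqueness of the vacuum for linear quantized fields.
{\em J. Funct. Anal.}, 4:350--379, 1969.

\end{thebibliography}
\end{document}
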